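\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Quantum isometries of Cuntz--Krieger algebras]{Quantum isometry groups of Cuntz--Krieger algebras: a short proof and a correction}
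\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freslon, Gerontogiannis and Skalski introduced the Ariadne quantum groups $\QG_A^\ell$ and stated that $\QG_A^\infty$ is the quantum isometry group of the log-Laplacian spectral triple on the Cuntz--Krieger algebra $O_A$. We show that this statement fails for every primitive matrix $A$, because isometric actions need not be linear in the generators. We give a short proof of all the other assertions of their main theorem, and of its universal property among linear actions. The same proof determines the quantum isometry group with no linearity assumption: it is the Ariadne quantum group of the line graph of $A$.
\end{abstract}

\maketitle

\section{Introduction}

The isometries of a compact Riemannian manifold can be recognised as the diffeomorphisms commuting with its Laplacian. This description makes sense for a $C^*$-algebra with a spectral triple \cite{Park}, and also when groups are replaced by compact quantum groups \cite{Wang,Goswami}. A universal compact quantum group among those whose action commutes with the Dirac operator is called the \emph{quantum isometry group}.

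Let $A\in M_N(\{0,1\})$ be primitive, with $N\geq2$. Gerontogiannis, Goffeng and Mesland \cite{GGM} used a logarithmic Laplacian to construct a Dirac operator $D$ for the Cuntz--Krieger algebra $O_A=C^*(S_1,\ldots,S_N)$. To describe its quantum isometries, Freslon, Gerontogiannis and Skalski \cite{FGS} introduced the following objects. Let $\vec m$ be the right Perron--Frobenius eigenvector of $A$. For $\ell\in\N\cup\{\infty\}$, let $C(\QG_A^\ell)$ be the universal unital $C^*$-algebra generated by partial isometries $u_{ij}$, $1\leq i,j\leq N$, subject to the relations below, where $p_{ij}=u_{ij}u_{ij}^*$ and $q_{ij}=u_{ij}^*u_{ij}$.
\begin{enumerate}[(I)]
\item The entries in each row and each column of $p$ and of $q$ sum to $1$ (that is, $p$ and $q$ are \emph{magic unitaries}), and $p\vec m=\vec m1=q\vec m$.
\item $Ap=qA$.
\item $u_{\alpha\beta}:=u_{\alpha_1\beta_1}\cdots u_{\alpha_n\beta_n}$ is a partial isometry for all admissible words $\alpha,\beta$ of equal length $n\leq\ell$.
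\end{enumerate}
Their main result, \cite[Theorem A]{FGS}, asserts that $\QG_A^\ell$ is a compact matrix quantum group of Kac type acting on $O_A$, that the action of $\QG_A^\infty$ is $D$-isometric, and that every $D$-isometric action factors through it.

\emph{The last assertion is false, so that theorem cannot be proved as stated.} The operator $D$ commutes with left and right multiplication by the projections $S_jS_j^*$. Hence conjugation by $1-2S_jS_j^*$ is an isometry. For suitable $j$ it does not preserve $\spn\{S_1,\ldots,S_N\}$, whereas every action factoring through $\QG_A^\infty$ does. Let us call an action \emph{linear} if it preserves this span. Our first result shows that linearity is the only thing missing.

\begin{thmx}\label{thmA}
Let $\ell\in\N\cup\{\infty\}$.
\begin{enumerate}
\item With the coproduct $\Phi_A(u_{ij})=\sum_ku_{ik}\ot u_{kj}$, $\QG_A^\ell$ is a compact matrix quantum group of Kac type. It acts on $O_A$ by $\varphi_A(S_i)=\sum_ju_{ij}\ot S_j$.
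\item The action of $\QG_A^\infty$ is $D$-isometric.
\item A $D$-isometric action factors through the action of $\QG_A^\infty$ if and only if it is linear. The factorisation is then unique.
\end{enumerate}
\end{thmx}

Linearity is a standing assumption in earlier work on quantum symmetries of graph $C^*$-algebras \cite{JM,SW}, and the aim of \cite{FGS} was to do without it. This aim can be achieved, with a different answer. Let $B$ be the adjacency matrix of the \emph{line graph} of $A$. It is indexed by the pairs $ij$ with $A_{ij}=1$, and $B_{ij,kl}=\delta_{jk}$. There is a standard isomorphism $O_B\cong O_A$.

\begin{thmx}\label{thmB}
The action of $\QG_B^\infty$ on $O_B\cong O_A$ is $D$-isometric, and every $D$-isometric action on $O_A$ factors uniquely through it. Thus the quantum isometry group of $D$ is $\QG_B^\infty$.
\end{thmx}

\begin{thmx}\label{thmC}
For every $A$ as above, there is a $D$-isometric action of $\Z/2\Z$ which does not factor through the action of $\QG_A^\infty$. Moreover, $\QG_A^\infty$ and $\QG_B^\infty$ are not isomorphic.
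\end{thmx}

The proofs rest on two equivalences. First, relations (I)--(III) say exactly that $\varphi_A$ is a $*$-homomorphism preserving the KMS state and the diagonal up to level $\ell$ (Proposition \ref{prop:dictionary}). This gives the coproduct, the action and a universal property at once. Second, a state-preserving action is $D$-isometric exactly when it preserves the $2$-eigenspace of $D$ and each level of the diagonal (Propositions \ref{prop:isometry} and \ref{prop:diagonal}). Both directions are proved by forming products, orthogonal complements and images of invariant subspaces. These two short arguments replace the long expansions of the conjugated operators $\Delta$ and $|D|$ in \cite[Section 4]{FGS}, which is the only earlier argument known to us. They use neither the antipode, nor the values of the wavelet eigenvalues, nor any identity between matrix coefficients.

No result of \cite{FGS} is assumed, but several ideas come from there. Some of the elementary computations in Proposition \ref{prop:dictionary} follow that paper. So does the idea of an induction on word length driven by the gap between the values $1$ and $3$ of the length function. Viewing an isometry as an action preserving a family of finite-dimensional subspaces is the approach of Banica and Skalski \cite{BS}. Recently Goffeng and Masters \cite{GM} showed that $\QG_A^\infty$ acts by contractions for seminorms built from fractional Laplacians on a coarser partition. They point out that the projections $S_jS_j^*$ commute with the log-Laplacian, as an obstruction to obtaining a quantum metric. This is the fact behind Theorem \ref{thmC}. We have not seen that consequence, or Theorem \ref{thmB}, in the literature.

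Section \ref{sec:prelim} recalls the operator $D$. Section \ref{sec:qiso} treats actions and the Ariadne quantum groups. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:main}. Section \ref{sec:properties} proves Theorem \ref{thmC}, locates the error in \cite{FGS}, and gives a finite-rank perturbation of $D$ for which the original statement holds verbatim.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological Markov chains and Cuntz--Krieger algebras}

Let $\Lambda>1$ be the Perron--Frobenius eigenvalue of $A$, and normalise $\vec m$ by $\sum_im_i=1$. A finite or infinite word $x$ in $\{1,\ldots,N\}$ is \emph{admissible} if $A_{x_kx_{k+1}}=1$ for all $k$. We write $V_A^n$ for the admissible words of length $n$, $\Sigma_A$ for the infinite ones, and $C(\alpha)\subset\Sigma_A$ for the cylinder of words beginning with $\alpha$. The length of the longest common prefix of $x$ and $y$ is $|x\wedge y|$. The conformal probability measure on $\Sigma_A$ is given by
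\[
\mu(C(\alpha))=\Lambda^{1-n}m_{\alpha_n},\qquad \alpha\in V_A^n,\ n\geq1.
\]
Prefixing a word $\beta$, where this is admissible, multiplies $\mu$ by $\Lambda^{-|\beta|}$.

Put $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_n}$ and $P_\alpha=S_\alpha S_\alpha^*$. The algebra $O_A$ is universal for the relations
\[
\sum_jP_j=1,\qquad S_i^*S_k=\delta_{ik}\sum_jA_{ij}P_j,
\]
and it is simple \cite{CK}. We have $S_\alpha=0$ unless $\alpha$ is admissible, and $S_\alpha S_\beta^*\neq0$ if $\alpha,\beta$ are admissible with the same last letter. The elements $S_\alpha S_\beta^*$ span a dense $*$-subalgebra $\cO$. The gauge action has a unique KMS state $\tau$ \cite{EFW}. It is faithful, and $\tau(S_\alpha S_\beta^*)=\delta_{\alpha\beta}\,\mu(C(\alpha))$. We regard $\cO$ as a subspace of $L^2(O_A,\tau)$, and orthogonality always refers to this Hilbert space. Set
\[
\cC_n=\spn\{P_\alpha:\alpha\in V_A^n\}\quad(n\geq1),\qquad \cC=\bigcup_n\cC_n .
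\]
Identifying $P_\alpha$ with the indicator of $C(\alpha)$ makes $\cC_n$ the algebra of functions on $\Sigma_A$ depending on the first $n$ letters.

\subsection{Log-Laplacian and Hamiltonian operators}

We recall the definition of $D$ from \cite{GGM}, with the measure $\mu$ as in \cite[Section 2]{FGS}. Call a pair $(\alpha,\beta)$ of admissible words \emph{reduced} if they do not end in the same letter. This includes the case where either is empty. The groupoid of $O_A$ is partitioned into the bisections
\[
\Gamma_{\alpha.\beta b}=\{(\alpha x,|\alpha|-|\beta|,\beta x):x\in C(b)\},
\]
where $(\alpha,\beta)$ is reduced and $b$ is a letter with $\alpha b,\beta b$ admissible. For $f\in\cC$, the element $S_\alpha P_bfS_\beta^*$ is the function supported on $\Gamma_{\alpha.\beta b}$ whose value at the point with parameter $x$ is $f(x)$. This gives an orthogonal decomposition
\begin{equation}\label{eq:blocks}
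\cO=\bigoplus_{\alpha,\beta,b}S_\alpha P_b\,\cC\,S_\beta^* .
\end{equation}
Each bisection carries the metric and measure of the source coordinate $\beta x$. The \emph{log-Laplacian} $\Delta$ preserves each summand, and acts on the corresponding function $f$ on $C(b)$ by
\begin{equation}\label{eq:Delta}
f\longmapsto\Big(x\mapsto\int_{C(b)}\big(f(x)-f(y)\big)\Lambda^{|\beta x\wedge\beta y|}\,d\mu(\beta y)\Big).
\end{equation}
Let $M_L$ act on this summand as the scalar $|\alpha|+|\beta|+1$, and let $F$ be the orthogonal projection onto the closed span of the elements $S_\alpha P_b$. Then $D$ is the closure of $(2F-1)(\Delta+M_L)$, and $|D|=\Delta+M_L$ on $\cO$.

We need three formulas. The second is the usual expression of an ultrametric Laplacian through conditional expectations, as in \cite{BGPW}; for the third, compare \cite[Lemma 3.1]{GM}. Let $\Pi_k:\cC\to\cC_k$ be the orthogonal projection, and put
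\[
g_k=\sum_{\nu\in V_A^k}\tau(P_\nu)P_\nu,\qquad c_1=\Lambda,\qquad c_k=\Lambda^k-\Lambda^{k-1}\quad(k\geq2).
\]
Let $Y_i=\{x\in\Sigma_A:A_{ix_1}=1\}$, and let $\cC_n(Y_i)$ consist of the functions in $\cC_n$ supported in $Y_i$.

\begin{lemma}\label{lem:Delta}
Let $f\in\cC$.
\begin{enumerate}
\item If $(\alpha,\beta)$ is reduced, then $\Delta(S_\alpha fS_\beta^*)=S_\alpha(\Delta f)S_\beta^*$.
\item $\Delta f=\sum_{k\geq1}c_kg_k(f-\Pi_kf)$, the sum being finite.
\item There is an operator $R_i$ on $\cC_n(Y_i)$, of norm less than $2$ for the supremum norm, such that $\Delta(S_ihS_i^*)=S_i(\Delta h+R_ih)S_i^*$ for all $h\in\cC_n(Y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda^{|\beta x\wedge\beta y|}d\mu(\beta y)=\Lambda^{|x\wedge y|}d\mu(y)$. So \eqref{eq:Delta} does not depend on $\beta$, which gives (1). For (2), write $\Lambda^{|x\wedge y|}=\sum_{k=1}^{|x\wedge y|}c_k$ when $x_1=y_1$, and use
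\[
\int_{C(x_1\ldots x_k)}(f(x)-f(y))\,d\mu(y)=g_k(x)\,(f-\Pi_kf)(x).
\]
For (3), note that $S_ihS_i^*\in\cC$ is the function $ix\mapsto h(x)$ supported on $C(i)$. By the same scaling, for $x\in Y_i$,
\[
\Delta(S_ihS_i^*)(ix)=\int_{Y_i}(h(x)-h(y))\Lambda^{|x\wedge y|}d\mu(y)
=\Delta h(x)+\int_{Y_i\setminus C(x_1)}(h(x)-h(y))\,d\mu(y).
\]
Define $R_ih(x)$ to be the last integral. Its modulus is at most $2(1-m_{x_1})\|h\|_\infty$.
\end{proof}

By (2), $\Delta$ preserves each $\cC_n$, vanishes on $\cC_1$ and commutes on $\cC$ with multiplication by $\cC_1$. On $\cC_{n+1}\ominus\cC_n$ it is multiplication by $\sum_{k\leq n}c_kg_k\geq n(\Lambda-1)\min_im_i$. Hence $\cC$ is the sum of finite-dimensional eigenspaces $K_t$ of $\Delta$, with $t$ in a closed discrete subset of $[0,\infty)$. We have $K_0=\cC_1$ and $\cC_1K_t=K_t$. By (1), $\cO$ is the orthogonal sum of the finite-dimensional spaces
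\[
H_{r,s,t}=\spn\{S_\alpha fS_\beta^*:(\alpha,\beta)\text{ reduced},\ |\alpha|=r,\ |\beta|=s,\ f\in K_t\}.
\]
On $H_{r,s,t}$ the operator $D$ is the scalar $\pm(r+s+t+1)$, with the positive sign exactly when $s=t=0$. So $D$ has discrete spectrum, and each eigenspace is a finite sum of spaces $H_{r,s,t}$. The eigenspaces with positive eigenvalue are $E_{r+1}=H_{r,0,0}$, namely
\[
E_1=\cC_1,\qquad E_2=\spn\{S_iP_j\},\qquad E_{r+1}=(E_2)^r\quad(r\geq1).
\]
Here and below, a product of subspaces means the span of the products.

\section{Quantum isometries of $O_A$}\label{sec:qiso}

\subsection{Compact quantum groups}

Tensor products are minimal. Let $Q$ be a unital $C^*$-algebra and $\varphi:O_A\to Q\ot O_A$ a unital $*$-homomorphism. We say that $\varphi$ \emph{preserves $\tau$} if $(\id\ot\tau)\varphi=\tau(\cdot)1$. A finite-dimensional subspace $W\subset\cO$ is \emph{invariant} if $\varphi(W)\subset Q\ot W$, and a linear map $T$ is \emph{equivariant} if $\varphi T=(\id\ot T)\varphi$. Sums, products and adjoints of invariant subspaces are invariant. So are the eigenspaces of an equivariant operator on an invariant subspace.

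When $Q=C(\QG)$ for a compact quantum group $(C(\QG),\Phi)$, the map $\varphi$ is an \emph{action} if $(\Phi\ot\id)\varphi=(\id\ot\varphi)\varphi$ and $\varphi(O_A)(Q\ot1)$ spans a dense subspace of $Q\ot O_A$. It \emph{factors through} an action $\varphi'$ of $\QG'$ if $\varphi=(\pi\ot\id)\varphi'$ for a unital $*$-homomorphism $\pi:C(\QG')\to C(\QG)$ intertwining the coproducts.

If an action preserves $\tau$, then $U_\varphi(a\ot x)=\varphi(x)(a\ot1)$ defines a unitary on the Hilbert module $Q\ot L^2(O_A,\tau)$. It is a unitary representation of $\QG$, up to the convention of flipping the coproduct. As $\tau$ is faithful, $W$ is invariant if and only if $U_\varphi(Q\ot W)\subset Q\ot W$. For a unitary representation of a compact quantum group, the orthogonal complement of an invariant subspace is invariant \cite[Section 6]{MVD}. Therefore, for a $\tau$-preserving action,
\begin{equation}\label{eq:complement}
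W\subset W'\text{ both invariant}\quad\Longrightarrow\quad W'\ominus W\text{ invariant}.
\end{equation}

\begin{definition}[{\cite[Definition 3.4]{FGS}}]
An action is \emph{$D$-isometric} if it preserves $\tau$, and $U_\varphi$ maps the domain of $1\ot D$ onto itself and commutes with $1\ot D$.
\end{definition}

Equivalently, \emph{the action preserves $\tau$ and every eigenspace of $D$ is invariant}. Indeed, a unitary commuting with $1\ot D$ commutes with its spectral projections. Conversely, suppose that $U_\varphi$ preserves $Q\ot E$ for each eigenspace $E$. These submodules are orthogonal with dense sum, so $U_\varphi^*$ preserves them too. Both unitaries then commute with $1\ot D$ on the core spanned by these submodules.

The next lemma is a weighted form of Wang's description of quantum permutations \cite{Wang}.

\begin{lemma}\label{lem:magic}
Let $Q$ be a unital $C^*$-algebra, and let $\varphi:O_A\to Q\ot O_A$ be a unital $*$-homomorphism preserving $\tau$. Suppose that $\cC_n$ is invariant, and write $\varphi(P_\alpha)=\sum_{\beta}p_{\alpha\beta}\ot P_\beta$ with $\alpha,\beta\in V_A^n$. Then $(p_{\alpha\beta})$ is a magic unitary, and $p_{\alpha\beta}=0$ unless $\tau(P_\alpha)=\tau(P_\beta)$. In particular $\varphi(g_n)=1\ot g_n$.
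\end{lemma}

\begin{proof}
The $p_{\alpha\beta}$ are projections, and each column sums to $1$. With $t_\alpha=\tau(P_\alpha)>0$, we have $\sum_\beta t_\beta p_{\alpha\beta}=t_\alpha1$. So $p_{\alpha\beta}\neq0$ forces $t_\beta\leq t_\alpha$, and hence each row sum is at least $1$. All the entries add up to $|V_A^n|1$, so each row sum equals $1$. Now $\sum_\beta(t_\alpha-t_\beta)p_{\alpha\beta}=0$ is a sum of positive terms, and each term must vanish. Finally $\sum_\alpha t_\alpha p_{\alpha\beta}=t_\beta1$, which says that $g_n$ is fixed.
\end{proof}

\subsection{The Ariadne quantum groups}

\begin{prop}\label{prop:dictionary}
Let $Q$ be a unital $C^*$-algebra, $u\in M_N(Q)$ and $\ell\in\N\cup\{\infty\}$. The following are equivalent.
\begin{enumerate}[(a)]
\item The $u_{ij}$ are partial isometries satisfying \textup{(I)--(III)}.
\item The formula $\varphi(S_i)=\sum_ju_{ij}\ot S_j$ defines a unital $*$-homomorphism $O_A\to Q\ot O_A$ which preserves $\tau$ and leaves $\cC_n$ invariant for all $n\leq\ell$.
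\end{enumerate}
When they hold, $u$ and $\bar u=(u_{ij}^*)$ are unitary.
\end{prop}

\begin{proof}
Put $s_i=\sum_ju_{ij}\ot S_j$, $p_{ij}=u_{ij}u_{ij}^*$ and $q_{ij}=u_{ij}^*u_{ij}$. For any $u$ we have
\begin{equation}\label{eq:ss}
s_i^*s_i=\sum_l(qA)_{il}\ot P_l .
\end{equation}

\smallskip
\noindent\textbf{From (a) to (b) for $\ell=1$.} Projections summing to $1$ are orthogonal. So by (I),
\begin{equation}\label{eq:orth}
u_{ij}u_{kl}^*=0=u_{ij}^*u_{kl}\qquad\text{if exactly one of $i=k$, $j=l$ holds.}
\end{equation}
Hence $u$ and $\bar u$ are unitary, $s_i^*s_k=0$ for $i\neq k$, and $s_is_i^*=\sum_jp_{ij}\ot P_j$. By \eqref{eq:ss} and (II), the $s_i$ satisfy the Cuntz--Krieger relations. So $\varphi$ exists and $\cC_1$ is invariant.

Multiplying $(Ap)_{il}=(qA)_{il}$ by $q_{ik}$ on the left and $p_{jl}$ on the right gives $(A_{ij}-A_{kl})q_{ik}p_{jl}=0$. Thus $u_{ik}u_{jl}=0$ unless $A_{ij}=A_{kl}$. Multiplying $(p\vec m)_i=m_i1$ by $p_{ij}$ shows that $u_{ij}=0$ unless $m_i=m_j$. Consequently, for $\alpha\in V_A^n$ and any word $\gamma$ of length $n$,
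\begin{equation}\label{eq:support}
u_{\alpha\gamma}\neq0\quad\Longrightarrow\quad\gamma\in V_A^n\ \text{ and }\ \tau(P_\gamma)=\tau(P_\alpha).
\end{equation}
For $\alpha,\beta\in V_A^n$ we obtain, summing over all words $\gamma$ of length $n$ and using $uu^*=1$ one letter at a time,
\[
(\id\ot\tau)\varphi(S_\alpha S_\beta^*)=\sum_\gamma\tau(P_\gamma)u_{\alpha\gamma}u_{\beta\gamma}^*
=\tau(P_\alpha)\sum_\gamma u_{\alpha\gamma}u_{\beta\gamma}^*=\tau(S_\alpha S_\beta^*)1 .
\]
If $|\alpha|\neq|\beta|$, both ends of this equality vanish. So $\varphi$ preserves $\tau$.

\smallskip
\noindent\textbf{From (b) to (a) for $\ell=1$.} Compressing $\varphi(P_i)=s_is_i^*\in Q\ot\cC_1$ by each $1\ot P_j$ shows that $\varphi(P_i)=\sum_jp_{ij}\ot P_j$. By Lemma \ref{lem:magic}, $p$ is a magic unitary, so the $u_{ij}$ are partial isometries. The lemma also gives $u_{ij}=0$ unless $m_i=m_j$, and thus $p\vec m=\vec m1$. Applying $\varphi$ to $S_i^*S_i=\sum_jA_{ij}P_j$ and using \eqref{eq:ss} gives $qA=Ap$. Evaluating on $\vec m$ gives $q\vec m=\vec m1$. As $q_{ij}=0$ unless $m_i=m_j$, the rows of $q$ sum to $1$.

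For $i\neq k$ we have $0=(\id\ot\tau)\varphi(S_iS_k^*)=\sum_lm_lu_{il}u_{kl}^*$. Multiplying by $p_{ij}$ on the left gives $u_{ij}u_{kj}^*=0$, and so $q_{ij}q_{kj}=0$. Each column sum of $q$ is therefore at most $1$. All the entries add up to $N1$, so each column sum equals $1$.

\smallskip
\noindent\textbf{Higher levels.} Assume the conditions for $\ell=1$, and fix $\alpha\in V_A^n$. Then
\[
\varphi(P_\alpha)=\sum_{\beta,\gamma\in V_A^n}u_{\alpha\beta}u_{\alpha\gamma}^*\ot S_\beta S_\gamma^* .
\]
If $\beta_n\neq\gamma_n$ the coefficient vanishes by \eqref{eq:orth}, and otherwise $S_\beta S_\gamma^*\neq0$. Multiplying by $1\ot P_\beta$ on the left and $1\ot P_\gamma$ on the right isolates one term. Hence $\varphi(P_\alpha)\in Q\ot\cC_n$ if and only if $u_{\alpha\beta}u_{\alpha\gamma}^*=0$ for all $\beta\neq\gamma$ in $V_A^n$. By \eqref{eq:support} and the row sums of $q$,
\[
\sum_{\gamma\in V_A^n}u_{\alpha\gamma}^*u_{\alpha\gamma}=1 .
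\]
If those products vanish, multiplying this identity by $u_{\alpha\beta}$ on the left shows that $u_{\alpha\beta}$ is a partial isometry. Conversely, if all the $u_{\alpha\gamma}$ are partial isometries, their source projections sum to $1$. They are then orthogonal, so those products vanish.
\end{proof}

\begin{cor}\label{cor:Ariadne}
Theorem \ref{thmA}\textup{(1)} holds. The action $\varphi_A$ of $\QG_A^\ell$ is linear, preserves $\tau$ and leaves $\cC_n$ invariant for $n\leq\ell$. Every action with these three properties factors uniquely through $\varphi_A$.
\end{cor}

\begin{proof}
Let $Q=C(\QG_A^\ell)$. Proposition \ref{prop:dictionary} provides $\varphi_A$, with the three properties. The composite $(\id\ot\varphi_A)\varphi_A$ inherits them, and its matrix is $(\sum_ku_{ik}\ot u_{kj})_{ij}$. By the proposition again, this matrix satisfies (I)--(III). So $\Phi_A$ exists and $(\Phi_A\ot\id)\varphi_A=(\id\ot\varphi_A)\varphi_A$.

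A $C^*$-algebra generated by the entries of a matrix $u$ with $u,\bar u$ invertible, and admitting such a coproduct, defines a compact matrix quantum group \cite[Proposition 1.1.4]{NT}. Since $u$ and $\bar u$ are unitary, it is of Kac type. The elements $x$ with $1\ot x\in\spn\varphi_A(\cO)(Q\ot1)$ form a unital algebra. This algebra contains the generators and their adjoints, because
\[
\sum_i\varphi_A(S_i)(u_{ik}^*\ot1)=1\ot S_k,\qquad\sum_i\varphi_A(S_i^*)(u_{ik}\ot1)=1\ot S_k^* .
\]
So $\varphi_A$ is an action.

Let $\varphi(S_i)=\sum_jw_{ij}\ot S_j$ be an action of $\QG$ with the three properties. By the proposition, $u_{ij}\mapsto w_{ij}$ defines a unital $*$-homomorphism $\pi$ with $(\pi\ot\id)\varphi_A=\varphi$. The $S_j$ are linearly independent. Hence $\pi$ is unique, and the action identity gives $\Phi(w_{ij})=\sum_kw_{ik}\ot w_{kj}$. So $\pi$ intertwines the coproducts.
\end{proof}

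\section{The main result}\label{sec:main}

\subsection{Isometry of the action}

\begin{prop}\label{prop:isometry}
A $\tau$-preserving action which leaves $E_2$ and all the $\cC_n$ invariant is $D$-isometric.
\end{prop}

\begin{proof}
It suffices to show that each $H_{r,s,t}$ is invariant. The elements $g_k$ are fixed by Lemma \ref{lem:magic}, and the projections $\Pi_k$ are equivariant by \eqref{eq:complement}. By Lemma \ref{lem:Delta}(2), $\Delta$ is equivariant on each $\cC_n$. So each $K_t$ is invariant.

The spaces $E_1=\cC_1$ and $E_{r+1}=(E_2)^r$ are invariant too. Hence, for $K=K_t$ or $K=\cC_n$, so is
\[
W_{r,s}(K):=E_{r+1}KE_{s+1}^*=\spn\{S_\alpha fS_\beta^*:|\alpha|=r,\ |\beta|=s,\ f\in K\}.
\]
If $rs=0$, all these pairs $(\alpha,\beta)$ are reduced and $H_{r,s,t}=W_{r,s}(K_t)$. Otherwise, choose $n$ with $K_t\subset\cC_n$ and put $W=W_{r-1,s-1}(\cC_{n+1})$. Consider a spanning element $S_\alpha fS_\beta^*$ of $W_{r,s}(K_t)$. If $(\alpha,\beta)$ is not reduced, it lies in $W$, since $S_ifS_i^*\in\cC_{n+1}$. If $(\alpha,\beta)$ is reduced, it is orthogonal to $W$, since $W$ lies in summands of \eqref{eq:blocks} indexed by shorter words. Therefore
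\[
H_{r,s,t}=\big(W_{r,s}(K_t)+W\big)\ominus W,
\]
which is invariant by \eqref{eq:complement}.
\end{proof}

\subsection{Factorisation of isometric actions}

\begin{prop}\label{prop:diagonal}
A $D$-isometric action leaves $E_2$ and all the $\cC_n$ invariant.
\end{prop}

\begin{proof}
The eigenspaces of $D$ are invariant. In particular $E_2$ and $\cC_1=E_1$ are invariant, and $|D|$ is equivariant on $\cO$. Suppose that $\cC_n$ is invariant, and define
\[
\Xi(x,f,y)=|D|(xfy)-x\,(|D|f+2f)\,y,\qquad x\in E_2,\ f\in\cC_n,\ y\in E_2^* .
\]
The span $X$ of the values of $\Xi$ is invariant. Indeed, write $\varphi(x)=\sum a\ot x'$, $\varphi(f)=\sum a'\ot f'$ and $\varphi(y)=\sum a''\ot y'$, with $x'\in E_2$, $f'\in\cC_n$ and $y'\in E_2^*$. As $\varphi$ is multiplicative and $|D|$ is equivariant,
\[
\varphi(\Xi(x,f,y))=\sum aa'a''\ot\Xi(x',f',y').
\]

We claim that $X=\cC_{n+1}$. Take $x=S_iP_b$ and $y=P_cS_j^*$ with $A_{ib}=A_{jc}=1$, and put $h=P_bP_cf$. On $\cC$ we have $|D|=\Delta+1$, and this commutes with multiplication by $\cC_1$. So
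\[
\Xi(x,f,y)=(\Delta+M_L)(S_ihS_j^*)-S_i(\Delta h+3h)S_j^* .
\]
On $S_ihS_j^*$ the operator $M_L$ is $3$ if $i\neq j$, and $1$ if $i=j$. Parts (1) and (3) of Lemma \ref{lem:Delta} give
\[
\Xi(x,f,y)=\begin{cases}0,&i\neq j,\\ S_i(R_ih-2h)S_i^*,&i=j.\end{cases}
\]
For $i=j$ the functions $h$ span $\cC_n(Y_i)$, and $R_i-2$ is invertible on that space because $\|R_i\|<2$. Hence $X=\sum_iS_i\,\cC_n(Y_i)S_i^*=\cC_{n+1}$, and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (1) is in Corollary \ref{cor:Ariadne}. The action of $\QG_A^\infty$ preserves $\tau$ and leaves all the $\cC_n$ invariant. It is linear, so it also leaves $E_2=\spn\{S_i\}\,\cC_1$ invariant. Proposition \ref{prop:isometry} now gives (2). For (3), an action factoring through $\varphi_A$ is clearly linear. Conversely, a linear $D$-isometric action leaves all the $\cC_n$ invariant by Proposition \ref{prop:diagonal}, and Corollary \ref{cor:Ariadne} applies.
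\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The matrix $B$ is primitive, since $(B^{n+1})_{ij,kl}=(A^n)_{jk}$. For $A_{ij}=1$ put $T_{ij}=S_iP_j$. Then
\[
T_{ij}T_{ij}^*=P_{ij},\qquad T_{ij}^*T_{kl}=\delta_{ik}\delta_{jl}P_j,\qquad P_j=\sum_lP_{jl},\qquad S_i=\sum_jT_{ij},
\]
where $P_{ij}$ is the projection of the word $ij$. So the $T_{ij}$ satisfy the Cuntz--Krieger relations for $B$ and generate $O_A$. As $O_B$ is simple, this identifies $O_B$ with $O_A$. The identification respects the gauge actions, and hence their unique KMS states.

The generators of $O_B$ span $E_2$. A $B$-admissible word of length $n$ corresponds to an $A$-admissible word $\alpha b$ of length $n+1$, and the associated product of generators is $S_\alpha P_b$. So the $n$-th level of the diagonal of $O_B$ is $\cC_{n+1}$. By Corollary \ref{cor:Ariadne} applied to $B$, the action of $\QG_B^\infty$ is universal among $\tau$-preserving actions leaving $E_2,\cC_2,\cC_3,\ldots$ invariant. Such actions also leave $\cC_1=E_2^*E_2$ invariant. By Propositions \ref{prop:isometry} and \ref{prop:diagonal}, they are exactly the $D$-isometric actions.
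\end{proof}

\section{Properties of quantum isometry groups}\label{sec:properties}

\subsection{Non-linear isometries and classical versions}

The following proof uses only the definitions, and is independent of Section \ref{sec:main}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Some row of $A$ has at least two non-zero entries, since otherwise no power of $A$ would be strictly positive. Choose $i$ and $j\neq k$ with $A_{ij}=A_{ik}=1$. Let $v=1-2P_j$ and $\theta(x)=vxv$. Since $v$ is a self-adjoint unitary, $\theta$ defines an action of $\Z/2\Z$.

We have $vS_\alpha P_b=\pm S_\alpha P_b$, with the negative sign exactly when $\alpha b$ begins with $j$. So $\theta$ is a scalar $\pm1$ on each summand of \eqref{eq:blocks}, and it is the identity on $\cC$. The state $\tau$ vanishes on the summands outside $\cC$, and $D$ preserves every summand. Hence $\theta$ preserves $\tau$ and commutes with $D$, so the action is $D$-isometric. However,
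\[
\theta(S_i)=\pm(S_i-2S_iP_j).
\]
If this lay in $\spn\{S_1,\ldots,S_N\}$, multiplying by $P_i$ on the left would show that it equals $zS_i$ for a scalar $z$. Multiplying on the right by $P_j$ and by $P_k$ would then give both $z=\mp1$ and $z=\pm1$. So the action is not linear, and it does not factor through $\varphi_A$.

For the second statement we compare classical versions. A character of $C(\QG_A^\infty)$ is a scalar matrix $u$ satisfying (I)--(III). Then $p=q$ is a permutation matrix commuting with $A$, and any such matrix fixes $\vec m$ by the Perron--Frobenius theorem. The non-zero entries of $u$ are arbitrary phases. So the classical version of $\QG_A^\infty$ is $\T^N\rtimes\Aut(A)$, of dimension $N$. Likewise, that of $\QG_B^\infty$ has dimension $|V_A^2|>N$.
\end{proof}

\begin{remark}
The error in \cite{FGS} is in the step entitled ``Linearity of co-action'' in the proof of Theorem 4.5. There the vectors $S_\alpha$ and $S_\beta^*$ are taken to span the orthogonal complement of the vectors $S_\alpha S_\beta^*$ with $\alpha,\beta$ non-empty. That complement is zero, since for example $S_\alpha=\sum_jS_{\alpha j}S_j^*$. The ergodicity theorems of \cite{FGS} concern the action $\varphi_A$ and do not rely on this step.
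\end{remark}

\begin{remark}
The torus in the classical version of $\QG_B^\infty$ acts by $S_iP_j\mapsto z_{ij}S_iP_j$, with one phase for each edge. These automorphisms are implemented by unitaries that are scalar on every bisection. They are therefore isometries in the sense of \cite{Park}, whether $D$ is built from $\mu$ or from the Parry measure. So the description of the classical isometry group as $\T^N\rtimes\Aut(A)$ in \cite{GGM} also needs to be amended.
\end{remark}

\subsection{A finite-rank perturbation}

The original statement becomes true after changing $D$ on an $N$-dimensional subspace. Being bounded, this change again gives a spectral triple.

\begin{cor}
Let $\Pi$ be the orthogonal projection onto $\spn\{S_1,\ldots,S_N\}$, and let $D'=D+\frac12\Pi$. Then $\QG_A^\infty$ is the quantum isometry group of $D'$.
\end{cor}

\begin{proof}
The range of $\Pi$ lies in $E_2$, and $5/2$ is not an eigenvalue of $D$. So $D'$ has the same eigenspaces as $D$, except that $E_2$ splits into the range of $\Pi$ and its orthogonal complement. By \eqref{eq:complement}, an action is $D'$-isometric if and only if it is linear and $D$-isometric. Now apply Theorem \ref{thmA}.
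\end{proof}

\end{document}
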